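\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator*{\colim}{colim}

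\title{Coherent string topology of classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected space whose loop space $G$ is dualizable over a commutative ring spectrum $R$, for instance the classifying space of a compact Lie group. We show that the spaces of maps from finite graphs to $X$ form a field theory in $R$-modules. The theory is a symmetric monoidal functor of $\infty$-categories, twisted by the dualizing spectrum of $G$. Over any ordinary ring and for orientable $G$, it lifts the homological conformal field theory of Chataur and Menichi to chains and supplies its counit. For non-orientable compact Lie groups the untwisted statement is false, and we prove a corrected one. For simply connected $X$ and field coefficients, the finiteness hypothesis is necessary.
\end{abstract}

\maketitle

\noindent{\bf AMS Classification}: 55P50, 55R12, 55R35, 57R56, 18N70.

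\noindent{\bf Key words}: free loop space, string topology, graph cobordism, dualizing spectrum, topological field theory.

\vspace{5mm}
\centerline{\bf Introduction}
\medskip

The operations of Chas and Sullivan \cite{CS} on the loops in a manifold have a counterpart for classifying spaces. Chataur and Menichi \cite{CM} proved that $H_*(\LL BG;\F)$ is a homological conformal field theory when $G$ is finite, or connected with finite dimensional homology over the field $\F$. For connected $G$ their theory has no counit and is constructed only in homology. They expected that a counit and a stable version should exist for connected compact Lie groups.

The strongest extension known to us is due to Hepworth and Lahtinen \cite{HL}. They replace surfaces by spaces having the homotopy type of finite graphs, allow any compact Lie group, and obtain the counit. Their theory is homological and is defined over fields of characteristic $2$. It has many non-trivial higher operations \cite{La1}. They announce a version in any characteristic for groups with orientable adjoint representation, which as far as we know has not appeared. Twisted string products on the level of spectra occur in \cite{GW,GL}, and twisted wrong way maps are studied in \cite{La2}.

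Field theories which are coherent, that is, functors of $\infty$-categories, are known in two neighbouring situations. Bianchi \cite{Bi} constructs one on graph cobordisms for maps into an oriented Poincar\'e duality space; see also \cite{BZ}. There duality holds for the target and not for its loop space. Costello \cite{Co} in characteristic $0$, and Barkan, Steinebrunner and Zhang \cite{BSZ} in general, construct an open-closed theory on the Hochschild homology of an algebra with a given Calabi--Yau structure.

Here we construct a coherent theory for classifying spaces, with no restriction on the coefficients, on connectivity or on orientability. From \cite{HL} we take the cobordisms and the idea of working over the values of a map at finitely many points. From F\'elix and Thomas \cite{FT} we take the idea that a wrong way map should be the generator of an Ext group. We combine the two so that the wrong way map becomes the counit of an adjunction. It then involves no choice, and this gives the coherence.

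\section{Plan of the paper and results}

Throughout, $X$ is a connected pointed space, $G=\Omega X$, and $X^A$ is the space of maps from $A$ to $X$. We write $\LL X=X^{S^1}$.

\medskip
\noindent{\bf Section 2.} We define the dualizing object $\sigma$ of $G$, an invertible local system on $X$, and construct the wrong way maps. For a compact Lie group, $\sigma$ is the sphere of the adjoint representation.

\medskip
\noindent{\bf Section 3.} We recall graph cobordisms and define the field theories that we use.

\medskip
\noindent{\bf Sections 4 to 7.} We prove the following result. Over an ordinary ring $k$, we call $X$ \emph{orientable of dimension $d$} if $\sigma$ is the constant system $k[d]$.

\medskip
\noindent{\bf Main Theorem.} (Theorems \ref{main}, \ref{oriented}, \ref{super} and \ref{converse})
{\it
\begin{enumerate}
\item Let $R$ be an $E_\infty$-ring spectrum such that the $R$-module $R\wedge G_+$ is dualizable. Then $A\mapsto R\wedge X^A_+$ extends to a symmetric monoidal functor on the $\infty$-category of positive graph cobordisms twisted by $\sigma$.
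\item Let $k$ be a commutative ring. If $C_*(G;k)$ is perfect and $X$ is orientable of dimension $d$, then $A\mapsto C_*(X^A;k)$ is a $d$-dimensional graph field theory. In particular $C_*(\LL X;k)$ is a counital conformal field theory on the chain level.
\item Let $k$ be a commutative ring and suppose that $H_*(G;\Z)$ is finitely generated. Let $\ell$ be the orientation system, and split $\LL X$ into the spaces $\LL^+X$ and $\LL^-X$ of loops which preserve and reverse the orientation. Then
$$C_*(\LL^+X;\ell)\oplus\Pi\, C_*(\LL^-X;k)$$
is a counital conformal field theory on the chain level. Here $\Pi$ is a change of parity.
\item If $X$ is simply connected and $k$ is a field, then a graph field theory on $C_*(X^A;k)$ extending the restriction maps exists if and only if $H_*(G;k)$ is finite dimensional.
\end{enumerate}}

Part (1) applies to every compact Lie group over the sphere spectrum. Part (2) contains the main theorem of \cite{CM}, with the same operations (Proposition \ref{comparison}). On homology it gives theories of the kind constructed in \cite{HL} in characteristic $2$ and announced there in other characteristics. Part (3) covers every compact Lie group and every finite loop space. For $G=O(2)$ it is false with $C_*(\LL X;k)$ in place of the twisted complex (Proposition \ref{O2}).

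Two limits should be noted. Part (1) is a twisted statement. We remove the twist over ordinary rings, and over the sphere for finite groups. We do not prove that a trivialization of $\sigma$ over an arbitrary ring spectrum removes it coherently. Also, we prove the converse (4) only for simply connected spaces.

\medskip
\noindent{\bf Section 8.} This appendix proves the rigidity statement that settles all the signs.

\section{Wrong way maps}

All categories are $\infty$-categories and all limits and colimits are homotopy invariant. Let $\C$ be a presentably symmetric monoidal $\infty$-category with unit $\one$. For a space $Y$, let $\C^Y$ be the category of local systems on $Y$, and let $\one[Y]$ be the colimit of the constant system $\one$. In this section and in Section \ref{operations} we assume that
\begin{equation}\label{hyp}
\one[G]\text{ is dualizable in }\C.
\end{equation}

\subsection{Graphs}
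Following \cite{HL}, an \emph{h-graph} is a space equivalent to a finite complex of dimension at most $1$. A map of h-graphs is \emph{positive} if it is onto on $\pi_0$. Let $\nabla:\partial I\to I$ be the inclusion. An \emph{edge map} is a finite composite of pushouts of $\nabla$. An \emph{h-embedding} is a finite composite of pushouts of $\nabla$ and of $\emptyset\to\pt$. These three classes contain the equivalences and are stable under composition and pushout. A pushout of h-graphs along an h-embedding is an h-graph.

A \emph{marking} of $A$ is a positive map $p:P\to A$ from a finite set. We use three elementary facts.
\begin{itemize}
\item[(G1)] Any map from a finite set to an h-graph is an h-embedding. A marking $P\to A$ is an edge map: collapsing a spanning forest with one marked point in each tree presents $A$ as a graph with vertex set $P$.
\item[(G2)] Any map from a finite set to $A$ factors, up to homotopy, through any marking of $A$.
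\item[(G3)] Let $P\to B$ be a marking. Sliding the ends of the edges shows that any h-embedding $B\to W$ is the pushout of a map $P\to W_0$, with $W_0$ an h-graph. In particular a positive h-embedding is an edge map.
\end{itemize}

\subsection{The dualizing object}
Let $\Delta:X\to X\times X$ be the diagonal, let $\Delta_*$ be the right adjoint of $\Delta^*$ on local systems, and put $H=\Delta_*\one$. This is a commutative algebra whose stalks are equivalent to $\one[G]^\vee$. Hence it is dualizable.

\begin{lem}\label{diagonal}
The functor $\Delta_*$ induces a symmetric monoidal equivalence $\C^X\simeq\Mod_H(\C^{X\times X})$. The object $\sigma\in\C^X$ corresponding to the $H$-module $H^\vee$ is invertible.
\end{lem}
\begin{proof}
Let $M\in\C^{X\times X}$, and let $F\simeq G$ be the fibre of $\Delta$ over a point $y$. The stalk of $\Delta_*\Delta^*M$ at $y$ is $\iHom(\one[F],M_y)$. By (\ref{hyp}), the map $H\otimes M\to\Delta_*\Delta^*M$ is therefore an equivalence. Every $N\in\C^X$ equals $\Delta^*\mathrm{pr}_1^*N$, so $\Delta_*N\simeq H\otimes \mathrm{pr}_1^*N$. Thus $\Delta_*$ preserves colimits. It is conservative, because $N$ is naturally a retract of $\Delta^*\Delta_*N$. The Barr--Beck theorem \cite[4.7.3.5]{HA} gives the equivalence.

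The stalks of $\sigma$ are retracts of those of $\Delta_*\sigma=H^\vee$, so $\sigma$ is dualizable. Its endomorphism object corresponds to
$$\iHom_H(H^\vee,H^\vee)\simeq\iHom(H^\vee,\one)=H^{\vee\vee},$$
and the unit map is the biduality map $H\to H^{\vee\vee}$. Hence $\one\to\sigma\otimes\sigma^\vee$ is an equivalence.
\end{proof}

Applying $\mathrm{pr}_{1*}$ to $H^\vee$ shows that the stalk of $\sigma$ is $\one[G]^{hG}$. In spectra this is Klein's dualizing spectrum, which for a compact Lie group is the adjoint sphere $S^{\mathfrak g}$ \cite{Kl}. Its invertibility for stably dualizable groups is due to Rognes \cite{Ro}.

\subsection{Coefficients on mapping spaces}
For an h-graph $A$, let $\D(A)$ be the colimit of the constant diagram $\C^X$ indexed by $A$, taken in presentably symmetric monoidal categories under $\C$. A map $f:A\to W$ induces a symmetric monoidal functor $f^*:\D(A)\to\D(W)$, with right adjoint $f_*$. The functor $\D$ turns pushouts into relative tensor products. For a finite set $P$ we have $\D(P)=\C^{X^P}$, and $\nabla^*=\Delta^*$. The evaluation maps $X^A\to X$ define a natural symmetric monoidal functor
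$$\rho_A:\D(A)\longrightarrow\C^{X^A}.$$

We use two facts on module categories \cite[4.8.4.6, 4.8.5.21]{HA}. Let $E$ and $E'$ be commutative algebras in $\mathcal A$. For $u:\mathcal A\to\mathcal A'$ we have $\Mod_E(\mathcal A)\otimes_{\mathcal A}\mathcal A'\simeq\Mod_{uE}(\mathcal A')$. Moreover every morphism $\Mod_E(\mathcal A)\to\Mod_{E'}(\mathcal A)$ under $\mathcal A$ is an extension of scalars.

Present $A$ as a graph with vertex set $P$. Each edge $e$ has an attaching map $e:\partial I\to P$. By Lemma \ref{diagonal},
\begin{equation}\label{modules}
\D(A)\simeq\Mod_{H_A}(\C^{X^P}),\qquad H_A=\bigotimes_e e^*H.
\end{equation}
The stalk of $H_A$ at $y$ is $\one[F_y]^\vee$. Here $F_y$ is the fibre of $X^A\to X^P$, which is a product of path spaces.

\begin{lem}\label{affine}
If $f:A\to W$ is positive, then $\D(W)\simeq\Mod_{f_*\one}(\D(A))$. Hence $f_*$ is conservative, satisfies the projection formula, commutes with base change along pushouts, and has a right adjoint $f^!$.
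\end{lem}
\begin{proof}
A marking of $A$ is also a marking of $W$. By (\ref{modules}), $f^*$ is the extension of scalars along a map $H_A\to H_W$. The stated properties hold for every restriction of scalars.
\end{proof}

\begin{lem}\label{faithful}
Let $p:P\to A$ be a marking. Then $\rho_A$ is fully faithful on the retracts of the objects $p^*M$, $M\in\C^{X^P}$.
\end{lem}
\begin{proof}
Let $q:X^A\to X^P$ be the restriction. Maps from $p^*M$ to $p^*M'$ are maps $M\to H_A\otimes M'$. Maps between their images under $\rho_A$ are maps $M\to q_*q^*M'$. On stalks, the comparison is the equivalence $\one[F_y]^\vee\otimes M'_y\to\iHom(\one[F_y],M'_y)$.
\end{proof}

Let $\T(A)\subset\D(A)$ be the full subcategory of retracts of the objects $p^*M$ with $M$ dualizable. By (G2) it does not depend on $p$. It is stable under tensor products, duals and all the functors $f^*$. By Lemma \ref{faithful} we may regard it as a full subcategory of $\C^{X^A}$, and we call its objects \emph{coefficient systems}. We often omit pullbacks from the notation. For $N\in\T(A)$ and $c\in\C$, the same lemma gives
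\begin{equation}\label{corep}
\Map_{\D(A)}(\one,N\otimes c)\simeq\Map_\C\bigl(\colim_{X^A}N^\vee,c\bigr).
\end{equation}

\subsection{Properties of the wrong way maps}
For a positive map $f:A\to W$, put $\omega_f=f^!\one$. Let $\tr_f:f_*\omega_f\to\one$ be the counit.

\begin{proposition}\label{omega}
The object $\omega_f$ is an invertible coefficient system on $X^W$, and $\omega_\nabla=\sigma$. For dualizable $N$ we have $f^!N\simeq f^*N\otimes\omega_f$. Moreover the following canonical maps are equivalences.
\begin{itemize}
\item[] {\bf Composition:} $\omega_f\otimes\omega_{f'}\to\omega_{f'f}$, for composable positive maps.
\item[] {\bf Base change:} $\omega_f\to\omega_{\tilde f}$, for the pushout $\tilde f$ of $f$ along an h-embedding.
\end{itemize}
\end{proposition}
\begin{proof}
If $N$ is dualizable, the projection formula gives
$$\Map(f_*M,N)\simeq\Map(f_*(M\otimes f^*N^\vee),\one)\simeq\Map(M,f^*N\otimes\omega_f).$$
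This is the formula for $f^!N$. Since $\omega_{f'f}=f'^!\omega_f$, composition holds whenever $\omega_f$ is dualizable. Also $f_*\omega_f=\iHom(f_*\one,\one)$ as an $f_*\one$-module, so $\omega_\nabla=\sigma$.

Let $g:A\to A'$ be an h-embedding. The base change map is adjoint to $g^*\tr_f$. The conservative functor $\tilde f_*$ takes it to
$$g^*\iHom(f_*\one,\one)\longrightarrow\iHom(g^*f_*\one,\one).$$
So it suffices to see that $g^*$ preserves internal homs. If $g$ adds a point, then $g^*$ is the constant diagram functor $\D(A)\to\D(A)^X$, and internal homs in $\D(A)^X$ are computed stalkwise. If $g$ attaches an edge $e$, then $g^*$ is the extension of scalars to $E=e^*H$. As $E$ is dualizable,
$$\iHom_E(E\otimes M,E\otimes N)\simeq\iHom(M,E\otimes N)\simeq E\otimes\iHom(M,N).$$
This proves base change.

By (G1), attaching one edge is a pushout of $\nabla$ along an h-embedding. By induction, $\omega_f$ is a tensor product of pullbacks of $\sigma$ when $f$ is an edge map, with one factor for each edge. It is then an invertible coefficient system.

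For general $f$, choose a marking $p$ of $A$. Both $p$ and $fp$ are edge maps, and $\omega_{fp}\simeq\omega_p\otimes\omega_f$ because $\omega_p$ is dualizable. Hence $\omega_f\simeq\omega_{fp}\otimes\omega_p^{-1}$ is an invertible coefficient system. Composition now holds in general.
\end{proof}

Writing $f\sqcup f'=(\mathrm{id}\sqcup f')(f\sqcup\mathrm{id})$ gives an equivalence $\omega_f\otimes\omega_{f'}\simeq\omega_{f\sqcup f'}$. It is the one that identifies $\tr_{f\sqcup f'}$ with the external product of the two traces.

Let $\tau=N^\vee$ be a coefficient system on $X^A$. The trace induces a map
$$\Map_{\D(W)}(\one,f^*N\otimes\omega_f\otimes c)\longrightarrow\Map_{\D(A)}(\one,N\otimes c),$$
natural in $c$. By (\ref{corep}) it corresponds to the \emph{wrong way map}
$$f^\natural:\colim_{X^A}\tau\longrightarrow\colim_{X^W}\,\tau\otimes\omega_f^{-1}.$$

\section{Cobordisms and field theories}

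\subsection{Graph cobordisms}
Suppose given a category with two wide subcategories, such that pushouts of maps in one along maps in the other exist and preserve both. Then there is a category of cospans with one leg in each subcategory. This construction preserves products, and so it carries symmetric monoidal structures \cite{Ba,HHLN}.

Let $\G$ be the category whose objects are h-graphs and whose morphisms $W:A\to B$ are the cospans
$$A\xrightarrow{\ f\ }W\xleftarrow{\ g\ }B$$
with $f$ positive and $g$ an h-embedding. These are the positive h-graph cobordisms of \cite{HL}. The tensor product is the disjoint union. The component of $W$ in $\G(A,B)$ is $B\mathrm{hAut}(W)$, where $\mathrm{hAut}(W)$ is the space of self-equivalences under $A\sqcup B$. This last space is discrete up to homotopy, since $W$ is aspherical and $f$ is positive. Thus $\G$ is a $(2,1)$-category.

Let $\G_0\subset\G$ consist of the cobordisms with $f$ invertible. The restriction maps make $A\mapsto\one[X^A]$ a symmetric monoidal functor on $\G_0$.

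Let $\Cob$ be the category of closed oriented $1$-manifolds and oriented cobordisms. Let $\Cob_+\subset\Cob$ consist of the cobordisms with an incoming boundary in every component. Such a surface is built from its outgoing boundary with handles of index $0$ and $1$. So there is a symmetric monoidal functor $\Cob_+\to\G$. The same holds for open-closed cobordisms with an incoming boundary in every component.

\subsection{Determinants}
Let $k$ be a commutative ring and $D(k)$ its derived category. A \emph{graded line} is an object of $D(k)$ equivalent to some $k[n]$. Graded lines and their equivalences form an ordinary symmetric monoidal groupoid.

\begin{defin}\label{dettheory}
A \emph{determinant theory} $\lambda$ assigns to each positive map $f:A\to W$ a local system of graded lines $\lambda_f$ on $X^W$. It comes with composition and base change isomorphisms as in Proposition \ref{omega}. All these data are natural in equivalences of diagrams of h-graphs. We require that:
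\begin{itemize}
\item composition is associative and unital;
\item base change is transitive and compatible with composition;
\item the two isomorphisms $\lambda_f\otimes\lambda_{f'}\cong\lambda_{f\sqcup f'}$, obtained by applying $f$ first or $f'$ first, agree.
\end{itemize}
\end{defin}

Tensor products and inverses of determinant theories are determinant theories. The determinant of perfect complexes \cite{KM} gives the basic example
$$\delta_f=\bigl(\det C_*(W,A;k)\bigr)^{-1}.$$
It is a constant system of degree $-\chi(W,A)$, and $\delta_\nabla=k[1]$. Composition comes from the exact sequence of a triple, and base change from excision. For a cobordism $W$ with incoming map $f$ we write $\delta_W$ and $\omega_W$ for $\delta_f$ and $\omega_f$.

\subsection{Field theories}
For $d\in\Z$, define a symmetric monoidal $(2,1)$-category $\G^d$ as follows. Its objects are the pairs $(A,L)$, with $L$ a graded line. A morphism $(A,L)\to(B,L')$ is a cobordism $W$ with an isomorphism $L\cong L'\otimes\delta_W^{\otimes d}$. The projection $\G^d\to\G$ is a left fibration, and it has a canonical section over $\G_0$.

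\begin{defin}
A \emph{$d$-dimensional graph field theory} is a symmetric monoidal functor $\Phi:\G^d\to D(k)$ whose restriction to the objects $(\emptyset,L)$ is the inclusion of graded lines. A \emph{counital $d$-dimensional conformal field theory} is such a functor on $\Cob_+\times_\G\G^d$.
\end{defin}

Put $\Phi(A)=\Phi(A,k)$. The morphism $(A,\delta_W^{\otimes d})\to(B,k)$ is natural in $W$. Taking the colimit over $B\mathrm{hAut}(W)$ gives evaluation products
\begin{equation}\label{evaluation}
C_*(B\mathrm{hAut}(W);\delta_W^{\otimes d})\otimes\Phi(A)\longrightarrow\Phi(B),
\end{equation}
compatible with gluing and disjoint union. Over a field, their homology is a homological h-graph field theory. Restricting to diffeomorphism groups of surfaces gives a homological conformal field theory as in \cite{CM}. Its counit is the operation of the disc $S^1\to\emptyset$.

\section{Definition and coherence of the operations}\label{operations}

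\begin{theor}\label{main}
Assume \emph{(\ref{hyp})}. There are symmetric monoidal functors
$$\G\longleftarrow\G_X\xrightarrow{\ \Phi\ }\C$$
with the following properties.
\begin{enumerate}
\item The objects of $\G_X$ are the pairs $(A,\tau)$, with $\tau$ a coefficient system on $X^A$. The space of morphisms $(A,\tau)\to(B,\tau')$ over a cobordism $W$ is the space of maps $\alpha:\tau\to\tau'\otimes\omega_W$ of local systems on $X^W$. They are composed and tensored by means of Proposition \ref{omega}.
\item We have $\Phi(A,\tau)=\colim_{X^A}\tau$. Naturally in $(W,\alpha)$, the map $\Phi(W,\alpha)$ is the composite
$$\colim_{X^A}\tau\xrightarrow{f^\natural}\colim_{X^W}\,\tau\otimes\omega_W^{-1}\xrightarrow{\alpha}\colim_{X^W}\tau'\longrightarrow\colim_{X^B}\tau'.$$
\item On $\G_0$, with trivial coefficients, $\Phi$ is the symmetric monoidal functor $A\mapsto\one[X^A]$.
\end{enumerate}
\end{theor}

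We use the monoidal Grothendieck construction \cite{Ra}. It identifies lax symmetric monoidal functors from $\mathcal A$ to categories with the symmetric monoidal functors to $\mathcal A$ which are cocartesian fibrations and whose cocartesian edges are stable under tensor product. Functors to spaces correspond to left fibrations. We enlarge the universe when needed.

\begin{proof}
\emph{Step 1: the functor $f_*g^*$.} This step is a case of Barwick's unfurling \cite{Ba}. Let $\mathcal M$ be the cocartesian fibration over h-graphs classified by $\D$. Its objects are the pairs $(A,N)$ with $N\in\D(A)$. It is symmetric monoidal for the external product $\boxtimes$. The pushout of a cocartesian edge over an h-embedding along any edge exists and is again cocartesian. So we can form the symmetric monoidal category $\mathcal Q$ of cospans
$$(A,N)\longrightarrow(W,g^*N')\longleftarrow(B,N'),$$
where the left leg lies over a positive map $f$ and the right leg is cocartesian over an h-embedding $g$. It maps to $\G$, and $A\mapsto(A,\one)$ defines a symmetric monoidal section $s:\G\to\mathcal Q$.

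The space of morphisms of $\mathcal Q$ over $W$ is $\Map(N,f_*g^*N')$. By the base change property of Lemma \ref{affine}, the morphisms given by equivalences $N\simeq f_*g^*N'$ are cartesian. They are stable under $\boxtimes$, by base change and the projection formula. Hence $\mathcal Q^\op\to\G^\op$ is classified by a lax symmetric monoidal functor $A\mapsto\D(A)^\op$. Passing to opposite categories gives a lax symmetric monoidal functor $F$ on $\G^\op$ with
$$F(A)=\D(A),\qquad F(W)=f_*g^*.$$
Let $\E\to\G^\op$ be the cocartesian fibration classified by $F$. A morphism $(B,N')\to(A,N)$ of $\E$ over $W$ is a map $f_*g^*N'\to N$.

\emph{Step 2: cohomology.} The twisted arrow category gives a left fibration $\mathrm{Tw}(F(A))\to F(A)^\op\times F(A)$, classified by mapping spaces. It is natural in $A$ and compatible with products. Its Grothendieck construction is thus a symmetric monoidal left fibration over $\mathcal Q^\op\times_{\G^\op}\E$. Pull it back along $s$. The result is classified by a lax symmetric monoidal functor $\Gamma$ from $\E$ to spaces, with
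$$\Gamma(A,N)=\Map_{\D(A)}(\one,N).$$
A morphism of $\E$ sends $\one\to N'$ to the composite
\begin{equation}\label{gamma}
\one\longrightarrow f_*g^*\one\longrightarrow f_*g^*N'\longrightarrow N.
\end{equation}

\emph{Step 3: homology.} The fibre of $\E$ over $\emptyset$ is $\C$. So $(e,c)\mapsto\Gamma(e\otimes c)$ is lax symmetric monoidal on $\E\times\C$. By the universal property of Day convolution \cite[2.2.6]{HA}, it gives a lax symmetric monoidal functor from $\E$ to the category of functors from $\C$ to spaces.

Let $\E'\subset\E$ be the full subcategory of pairs $(A,N)$ with $N\in\T(A)$. By (\ref{corep}), $\E'$ is sent to corepresentable functors. The Yoneda embedding of $\C^\op$ is symmetric monoidal and fully faithful. We obtain a lax symmetric monoidal functor
$$\E'\longrightarrow\C^\op,\qquad(A,N)\longmapsto\colim_{X^A}N^\vee.$$
Its structure maps are the K\"unneth maps. These are equivalences, since the tensor product of $\C$ preserves colimits in each variable. The unit is also preserved. Put $\G_X=(\E')^\op$, label its objects by $\tau=N^\vee$, and let $\Phi$ be the opposite of this functor.

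\emph{Step 4: the three properties.} By adjunction and Proposition \ref{omega}, a map $f_*g^*N'\to N$ is a map $g^*N'\to f^*N\otimes\omega_W$. Dually it is a map $\tau\to\tau'\otimes\omega_W$, and by Lemma \ref{faithful} this may be read in local systems on $X^W$. Composition in $\E$ uses the base change equivalence for $f_*$ and composes the counits. These are the operations which define the two equivalences of Proposition \ref{omega}. The tensor product takes the external product of the counits. This proves (1).

Property (2) is (\ref{gamma}) read through (\ref{corep}). Over $\G_0^\op$, the functor $F$ is $\D$ and $s$ is its unit section. There $\rho$ gives a lax symmetric monoidal natural equivalence $\Gamma(A,c)\simeq\Map(\one[X^A],c)$. This proves (3).
\end{proof}

\begin{ex}
Let $G$ be any compact Lie group and let $\C$ be spectra. The disc $S^1\to\emptyset$ has $\omega=\sigma^{-1}$, so it gives a counit from the Thom spectrum $\LL BG^{-\mathfrak g}$ to the sphere. The theorem also applies to any $p$-compact group, with $\C$ the $p$-complete spectra, where (\ref{hyp}) holds by \cite{Ro}.
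\end{ex}

For finite groups the twist disappears already over the sphere. This gives a coherent form of the stable theorem of \cite{CM}.

\begin{cor}
If $G$ is finite, then $A\mapsto\Sigma^\infty BG^A_+$ extends to a symmetric monoidal functor from $\G$ to spectra.
\end{cor}
\begin{proof}
Take for $\C$ the category of $E_\infty$-monoids in spaces. It is semiadditive, its unit is $\coprod_nB\Sigma_n$, and group completion is a symmetric monoidal left adjoint from $\C$ to spectra \cite{GGN}. The object $\one[G]=\bigoplus_G\one$ is dualizable. The stalks of $H^\vee$ are free of rank one over those of $H$. So the stalks of $\sigma$, and hence of every $\omega_W$, are equivalent to $\one$.

The space of automorphisms of $\one$ is $B\Sigma_1$, which is contractible. Therefore the subcategory of $\G_X$ with $\tau\simeq\one$ and $\alpha$ invertible maps to $\G$ by an equivalence. Compose $\Phi$ with group completion.
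\end{proof}

\section{Results for orientable groups}\label{orientable}

Let $\C=D(k)$. Hypothesis (\ref{hyp}) says that $C_*(G;k)$ is perfect. We assume that $\sigma=\ell[d]$, where $\ell$ is a local system of free $k$-modules of rank one. This is automatic when $k$ is a field or a principal ideal domain. By extension of scalars from $\Z$, it holds for every $k$ when $H_*(G;\Z)$ is finitely generated. In that case $\ell$ is defined over $\Z$.

Restricting $\Delta_*\sigma\simeq H^\vee$ to the diagonal gives an equivalence of $C^*(G)$-modules
\begin{equation}\label{poincare}
C^*(G)\otimes\sigma\simeq C_*(G),
\end{equation}
equivariant for conjugation. So $d$ is the top degree of $H_*(G)$. Also $\ell$ is $H_d(G_0;k)$ with the conjugation action, where $G_0$ is the identity component. Thus $X$ is orientable if $G$ is connected or finite. For a compact Lie group, $d=\dim G$ and the monodromy of $\ell$ is the sign of $\det\mathrm{Ad}$.

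The systems $\omega_f$ form a determinant theory. Indeed each structure isomorphism is characterized by its compatibility with the traces, so the identities of Definition \ref{dettheory} follow from the universal property of $\tr_f$.

\begin{theor}\label{oriented}
Suppose that $C_*(G;k)$ is perfect, and choose an orientation $\sigma\cong k[d]$. Then $A\mapsto C_*(X^A;k)$ is a $d$-dimensional graph field theory which extends the restriction maps. In particular $C_*(\LL X;k)$ is a counital $d$-dimensional conformal field theory.
\end{theor}
\begin{proof}
The orientation is an isomorphism $\omega_\nabla\cong\delta_\nabla^{\otimes d}$. By Proposition \ref{rigidity} of the appendix, it extends to an isomorphism of determinant theories $\omega\cong\delta^{\otimes d}$.

Consider the subcategory of $\G_X$ in which $\tau$ is a local system of graded lines and $\alpha$ is invertible. Isomorphisms between such systems form a set. So the mapping spaces of this subcategory are covering spaces of those of $\G$. To lift a symmetric monoidal functor to it, it is therefore enough to lift objects and morphisms, naturally and compatibly with composition and tensor product. All higher homotopies then lift uniquely.

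Send $(A,L)\in\G^d$ to $A$ with the constant system $L$. Send a morphism to the composite $L\cong L'\otimes\delta_W^{\otimes d}\cong L'\otimes\omega_W$. The required compatibilities hold because $\omega\cong\delta^{\otimes d}$ is an isomorphism of determinant theories. Now compose with the functor $\Phi$ of Theorem \ref{main}.
\end{proof}

\begin{proposition}\label{comparison}
Let $k$ be a field, and let $G$ be finite or connected with finite dimensional homology. For a suitable orientation, the homology of \emph{(\ref{evaluation})} gives the operations of \cite{CM} wherever those are defined, up to the sign convention for $\delta^{\otimes d}$.
\end{proposition}
\begin{proof}
The orientation turns (\ref{poincare}) into the cap product with a class $[G]\in H_d(G)$. It turns $\tr_\nabla$ into the evaluation on $[G]$.

Suppose that $G$ is connected. For the surfaces considered in \cite{CM}, the incoming map $f$ is a positive h-embedding, hence an edge map, say with $n$ edges. Then $\rho_A(f_*\one)$ is the system of cochains on the fibres $G^n$ of $X^W\to X^A$. So $f^\natural$ is the colimit of a map of local systems from $\delta_W^{\otimes d}$ to the chains on the fibres. On each fibre this map picks out the top class $[G]^{\times n}$. It is natural in $W$, so it is defined over $B\mathrm{Diff}^+(W;\partial)\times X^A$. Its colimit induces the edge homomorphism of the top row of the Serre spectral sequence. This is the integration along the fibre of \cite{CM}, with the orientation classes of the appendix of that paper.

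Suppose that $G$ is finite, and take $[G]=\sum_{g\in G}g$. For a marking $p$ of $A$, the stalks of $H_A$ and $H_W$ are algebras of functions on finite sets, and $\tr_p$ and $\tr_{fp}$ are the summation maps. The map $\tr_f$ is $H_A$-linear and $\tr_{fp}=\tr_p\circ p_*\tr_f$. So $\tr_f$ is the summation along the fibres, and $f^\natural$ is the transfer.
\end{proof}

\begin{rem}
As observed in \cite{HL}, one cannot in general add a unit. A unit and a counit together force $H_*(\LL X)$ to be finite dimensional.
\end{rem}

\section{The case of non-orientable groups}

The orientability hypothesis cannot simply be dropped from Theorem \ref{oriented}.

\begin{proposition}\label{O2}
Let $\F$ be a field of characteristic different from $2$. Then $H_*(\LL BO(2);\F)$ is not a counital homological conformal field theory of dimension $1=\dim O(2)$.
\end{proposition}
\begin{proof}
The two components of $\LL BO(2)$ have fundamental groups $\Z\rtimes\Z/2$ and $(\Z/2)^2$. So $H_1(\LL BO(2);\F)=0$. The counit has degree $-1$, hence it vanishes. But the cylinder is a pair of pants with one outgoing circle capped off. So the identity vanishes too, which is absurd.
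\end{proof}

To correct the statement, let $D^s(k)$ be the derived category of $\Z/2$-graded $k$-modules, in which the symmetry carries a Koszul sign for this extra grading as well. Let $\Pi k$ be the odd line in homological degree $0$. The category $D(k)$ is the even part of $D^s(k)$, and $H$, $\sigma$ and $\omega_f$ are unchanged. Field theories with values in $D^s(k)$ are defined as before.

Suppose that $H_*(G;\Z)$ is finitely generated, with top degree $d$. Then $\ell$ comes from a character $w:\pi_1X\to\{\pm1\}$. Let $\LL^\pm X$ be the space of loops on which $w=\pm1$.

\begin{theor}\label{super}
For every commutative ring $k$,
$$C_*(\LL^+X;\ell)\oplus\Pi\,C_*(\LL^-X;k)$$
is a counital $d$-dimensional conformal field theory with values in $D^s(k)$.
\end{theor}

The idea of orienting the mapping spaces of all surfaces at once by means of the Madsen--Tillmann spectrum is due to Freed, Hopkins and Teleman \cite{FHT}, who use it in twisted $K$-theory. We need the following form of it. A \emph{super line} is a free $\Z$-module of rank one with a parity. For a cobordism $\Sigma:A\to B$ in $\Cob$, regard $\delta_\Sigma=\det C_*(\Sigma,A;\Z)^{-1}$ as a super line.

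\begin{lem}\label{anomaly}
Let $n_A$ be the tensor product of one odd line for each component of the closed $1$-manifold $A$. There are isomorphisms of super lines $n_A\cong n_B\otimes\delta_\Sigma$ which are natural in $\Sigma$ and compatible with gluing and disjoint union.
\end{lem}
\begin{proof}
Let $\mathfrak p$ be the spectrum of the groupoid of super lines. It has $\pi_0=\pi_1=\Z/2$ and no other homotopy. The Hopf element $\eta$ acts non-trivially on $\pi_0$, because the symmetry of the odd line is $-1$. The lines $\delta_\Sigma$ define a symmetric monoidal functor from $\Cob$ to $\Omega^\infty\Sigma\mathfrak p$. It factors through the classifying space $B\Cob$.

By \cite{GMTW}, $B\Cob\simeq\Omega^{\infty-1}MTSO(2)$. The homotopy groups of $MTSO(2)$ in degrees $-1,0,1$ are $0,\Z,0$; see \cite{MT}. So $B\Cob$ is a connected $E_\infty$-space, and the $2$-truncation of its spectrum is $\Sigma H\Z$. Our functor is therefore given by a map $H\Z\to\mathfrak p$.

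This map is zero on $\pi_0$, since $\eta$ acts trivially on $\pi_*H\Z$. So it lifts to $\Sigma H\Z/2$. It is then null, because $H^1(H\Z;\Z/2)=0$.

A null-homotopy provides super lines $n_A$, symmetric monoidal in $A$, together with the required isomorphisms. They are determined by the local system $n_{S^1}$ on $B\mathrm{Diff}^+(S^1)$. This system is constant, since that space is simply connected. It is odd, since the disc has odd Euler characteristic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
A map $W\to X$ determines a double cover $\tilde W\to W$ through $w$. For a positive map $f:A\to W$, put
$$\tilde\delta_f=\bigl(\det C_*(\tilde W,\tilde A;k)\bigr)^{-1}.$$
This is a determinant theory. The line $\tilde\delta_\nabla$ is a tensor product of two copies of $k[1]$, indexed by the sheets. Exchanging the sheets acts by $-1$, so $\tilde\delta_\nabla\cong\ell[2]$. Proposition \ref{rigidity} gives an isomorphism of determinant theories
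\begin{equation}\label{formula}
\omega\cong\bigl(\tilde\delta\otimes\delta^{-2}\bigr)\otimes\delta^{\otimes d}.
\end{equation}
The factor in parentheses has degree $0$.

For a closed oriented $1$-manifold $A$, define a local system on $X^A$ by
$$\nu_A=k\otimes n_{\tilde A}\otimes n_A^{-2},$$
placed in homological degree $0$. Consider $A=S^1$. The factor $n_A^{-2}$ is even and constant. Over $\LL^+X$ the cover consists of two circles, and exchanging them acts by $-1$, so $\nu=\ell$. Over $\LL^-X$ it is one circle, so $\nu=\Pi k$. Thus $\nu_{S^1}$ is a retract of the pullback of $\ell\oplus\Pi k$, and every $\nu_A$ is a coefficient system.

Apply Lemma \ref{anomaly} to $\tilde\Sigma$ and to $\Sigma$. We obtain isomorphisms
$$\nu_A\cong\nu_B\otimes\tilde\delta_\Sigma\otimes\delta_\Sigma^{-2}$$
of local systems on $X^\Sigma$, natural in $\Sigma$ and compatible with gluing and disjoint union. By (\ref{formula}), an isomorphism $L\cong L'\otimes\delta_\Sigma^{\otimes d}$ therefore yields an isomorphism
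$$L\otimes\nu_A\cong L'\otimes\nu_B\otimes\omega_\Sigma.$$
As in the proof of Theorem \ref{oriented}, the rule $(A,L)\mapsto(A,L\otimes\nu_A)$ defines a symmetric monoidal functor $\Cob_+\times_\G\G^d\to\G_X$, where now $\C=D^s(k)$. Compose it with $\Phi$. The value on the circle is $\colim_{\LL X}\nu_{S^1}$, which is the stated complex.
\end{proof}

\section{The finiteness hypothesis is necessary}

\begin{theor}\label{converse}
Let $X$ be simply connected and let $\F$ be a field. The following are equivalent.
\begin{enumerate}
\item $H_*(\Omega X;\F)$ is finite dimensional.
\item For some $d$, the symmetric monoidal functor $A\mapsto C_*(X^A;\F)$ on $\G_0$ extends to a $d$-dimensional graph field theory.
\end{enumerate}
\end{theor}
\begin{proof}
Theorem \ref{oriented} shows that (1) implies (2). Conversely, let $\Phi$ be an extension. We first make it act on pointed mapping spaces.

For a finite set $P$, let $\G_P$ be the category of cobordisms between h-graphs under $P$. The fold maps make $P$ a cocommutative coalgebra in $\G_0$. The maps $A\sqcup P\to A$ make each object of $\G_P$ a comodule over $P$ in $\G$, functorially on $\G_P$. To see the functoriality, give $\G_P$ the tensor product $\sqcup_P$. The functor $-\sqcup P:\G\to\G_P$ is symmetric monoidal, and the forgetful functor $\G_P\to\G$ is linear over $\G$. The unit of $\G_P$ is a comodule over the image $P\sqcup P$ of $P$. Tensoring with it makes every object a comodule.

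Since $\G^d\to\G$ is a left fibration, comodule maps lift to $\G^d$. So a cobordism $W$ under $P$, with a generator of $\delta_W^{\otimes d}$, gives a map $\Phi(A)\to\Phi(B)$ of comodules over $C_*(X^P)$, of degree $-d\chi(W,A)$. From now on we ignore the non-zero scalars coming from these generators.

Let $K_P(A)$ be the cobar construction of $\Phi(A)$ over $C_*(X^P)$, with coefficients in the comodule $\F$ given by the base point. The comodule structure comes from $\G_0$, so it is the usual one. As $X^P$ is simply connected, the Eilenberg--Moore theorem \cite{Dw} identifies $K_P(A)$ with the chains on the fibre of $X^A\to X^P$. Cobordisms under $P$ act on $K_P$. The action is compatible with composition, with disjoint union, and with the maps $K_P\to K_Q$ induced by $Q\to P$.

Write $K=K_{\pt}$, and let $Q$ have two points. For pointed h-graphs $A$ and $B$, the composite
$$K(A\vee B)\longrightarrow K_Q(A\vee B)\longrightarrow K_Q(A\sqcup B)\simeq K(A)\otimes K(B)$$
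is the K\"unneth equivalence. It commutes with pointed cobordisms $W$ out of $A$ and $W'$ out of $B$. Indeed $W\vee W'$ is the pushout of $W\sqcup W'$ along $A\sqcup B\to A\vee B$.

Now consider the pointed cobordisms
$$\mu=(\pt\to S^1\xleftarrow{=}S^1),\qquad\epsilon=(S^1\to\pt\xleftarrow{=}\pt).$$
They give a class $\lambda\in H_*(G)$ and a linear form $\epsilon:H_*(G)\to\F$. Let $\theta$ be the self-equivalence of $S^1\vee S^1$ which induces $(a,b)\mapsto(ab^{-1},b)$ on $G\times G$. The composite cobordism $(\epsilon\vee\mathrm{id})\circ\theta\circ(\mathrm{id}\vee\mu)$ attaches a loop $b$ to the circle $a$, and then a disc along $ab^{-1}$. It is the identity cobordism of $S^1$.

Write the coproduct of $\lambda$ as a finite sum $\sum_i\lambda'_i\otimes\lambda''_i$, and let $S$ be the antipode of $H_*(G)$. For every homogeneous $x\in H_*(G)$ we obtain, up to a non-zero scalar,
$$x=(\epsilon\otimes\mathrm{id})\,\theta_*(x\otimes\lambda)=\sum_i\pm\,\epsilon\bigl(x\cdot S\lambda'_i\bigr)\,\lambda''_i.$$
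So the finitely many classes $\lambda''_i$ span $H_*(G)$.
\end{proof}

\section{Appendix: orientation classes and signs}

The following statement extends the computation in \cite{CM} of the action of $\mathrm{Aut}(F_n)$ on the top homology of $G^n$.

\begin{proposition}\label{rigidity}
Let $\lambda$ and $\lambda'$ be determinant theories. Every isomorphism $\lambda_\nabla\cong\lambda'_\nabla$ of local systems on $X$ extends to an isomorphism of determinant theories.
\end{proposition}
\begin{proof}
Put $\mu=\lambda'\otimes\lambda^{-1}$. We are given a trivialization $t$ of $\mu_\nabla$, which therefore has degree $0$. We must extend it to trivializations $t_f$ compatible with composition and base change.

\emph{Step 1: presentations.} A presentation of an edge map $f$ as a sequence of attachments of oriented edges gives a trivialization of $\mu_f$, by base change and composition. We examine three moves.

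(a) \emph{Sliding.} Move an end of an edge along a path in the space to which the edge is attached. This is a path in the space of presentations. Trivializations form a set, so by naturality the trivialization does not change.

(b) \emph{Reordering.} Two edges attached to the same space form a base change of $\nabla\sqcup\nabla$. By the last axiom of Definition \ref{dettheory}, their order affects the trivialization only through the symmetry of $\mu_\nabla\otimes\mu_\nabla$. There is no sign, since the degree is $0$.

(c) \emph{Reversing.} The flip of $\nabla$ multiplies $t$ by a locally constant function on $X$, that is, by a constant $\varepsilon\in k^\times$. So reversing an edge multiplies the trivialization by $\varepsilon$. For $\pt\to S^1\vee S^1$, the bases
$$(x,y),\quad(xy,y),\quad(xy,x^{-1}),\quad(y,x^{-1}),\quad(x^{-1},y)$$
follow one another by moves (a) and (b). Hence $\varepsilon=1$.

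\emph{Step 2: markings.} Let $p:P\to A$ be a marking. After sliding, a presentation of $p$ is a graph structure on $A$ with vertex set $P$. Any two such structures are related by the three moves, as we now check in one component with a chosen vertex $p_0$.

Slide and reverse the edges of a spanning tree until they all start at $p_0$. Slide the other edges until they are loops at $p_0$. These loops form a basis of $\pi_1(A,p_0)$. By Nielsen's theorem \cite[I.4]{LS}, the three moves transform it into any other basis. Finally, sliding the edges of the tree along loops changes them into any prescribed paths from $p_0$ to the other vertices.

So $\mu_p$ has a canonical trivialization $t_p$.

\emph{Step 3: edge maps.} Let $f:A\to W$ be an edge map and let $p$ be a marking of $A$. The trivialization $t_f$ given by any presentation satisfies $t_p\otimes t_f=t_{fp}$. By Step 2 it is therefore independent of the presentation. On edge maps, $t$ is compatible with composition and base change by construction.

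\emph{Step 4: positive maps.} For any positive map $f:A\to W$, define $t_f$ by $t_p\otimes t_f=t_{fp}$. If $u:P'\to P$ is a surjection of finite sets, then $u$ is an edge map. By Step 3, the markings $p$ and $pu$ give the same $t_f$. Given two markings by $P_1$ and $P_2$, the marking by $P_1\sqcup P_2$ factors through each of them by a surjection, by (G2). So $t_f$ is independent of $p$. It is natural in $f$ and compatible with composition.

It remains to treat base change along an h-embedding $g:A\to A'$. By (G3), $g$ is the pushout along $p$ of a map $g_0:P\to W_0$, which is an h-embedding by (G1). Base change along $g_0$ preserves $t_p$ and $t_{fp}$, by Step 3. Since base change is compatible with composition, base change along $g$ preserves $t_f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSZ} S. Barkan, J. Steinebrunner and A. Y. Zhang, \emph{Open 2D TFTs admit initial open-closed extensions}, arXiv:2509.02553.

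\bibitem{Ba} C. Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. \textbf{304} (2017), 646--727.

\bibitem{Bi} A. Bianchi, \emph{String topology and graph cobordisms}, arXiv:2511.14978.

\bibitem{BZ} A. Bianchi and A. Y. Zhang, \emph{Universal property of graph cobordisms}, arXiv:2601.03766.

\bibitem{CS} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem{CM} D. Chataur and L. Menichi, \emph{String topology of classifying spaces}, J. Reine Angew. Math. \textbf{669} (2012), 1--45; arXiv:0801.0174.

\bibitem{Co} K. Costello, \emph{Topological conformal field theories and Calabi--Yau categories}, Adv. Math. \textbf{210} (2007), 165--214.

\bibitem{Dw} W. G. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology \textbf{13} (1974), 255--265.

\bibitem{FT} Y. F\'elix and J.-C. Thomas, \emph{String topology on Gorenstein spaces}, Math. Ann. \textbf{345} (2009), 417--452.

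\bibitem{FHT} D. S. Freed, M. J. Hopkins and C. Teleman, \emph{Consistent orientation of moduli spaces}, The many facets of geometry, Oxford Univ. Press, 2010; arXiv:0711.1909.

\bibitem{GMTW} S. Galatius, I. Madsen, U. Tillmann and M. Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009), 195--239.

\bibitem{GGN} D. Gepner, M. Groth and T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015), 3107--3153.

\bibitem{GL} J. Grodal and A. Lahtinen, \emph{String topology of finite groups of Lie type}, arXiv:2003.07852.

\bibitem{GW} K. Gruher and C. Westerland, \emph{String topology prospectra and Hochschild cohomology}, J. Topol. \textbf{1} (2008), 837--856.

\bibitem{HHLN} R. Haugseng, F. Hebestreit, S. Linskens and J. Nuiten, \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}, Forum Math. Sigma \textbf{11} (2023).

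\bibitem{HL} R. Hepworth and A. Lahtinen, \emph{On string topology of classifying spaces}, Adv. Math. \textbf{281} (2015), 394--507.

\bibitem{Kl} J. R. Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. \textbf{319} (2001), 421--456.

\bibitem{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem{La1} A. Lahtinen, \emph{Higher operations in string topology of classifying spaces}, Math. Ann. \textbf{368} (2017), 1--63.

\bibitem{La2} A. Lahtinen, \emph{A theory of twisted umkehr maps}, arXiv:2603.23776.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{MT} I. Madsen and U. Tillmann, \emph{The stable mapping class group and $Q(\mathbb CP^\infty_+)$}, Invent. Math. \textbf{145} (2001), 509--544.

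\bibitem{Ra} M. Ramzi, \emph{A monoidal Grothendieck construction for $\infty$-categories}, arXiv:2209.12569.

\bibitem{Ro} J. Rognes, \emph{Galois extensions of structured ring spectra. Stably dualizable groups}, Mem. Amer. Math. Soc. \textbf{192} (2008), no.~898.

\end{thebibliography}

\end{document}
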